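\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Multiplicity and oscillations in MFG]{Multiple equilibria force oscillations in non-monotone Mean Field Games}
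\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the equilibria of a non-monotone Mean Field Game (MFG) approach the ergodic regime as the horizon grows. For deterministic games with a potential we construct a continuum of time-periodic equilibria whenever a nonempty sublevel set of the potential has nontrivial homology. Two strict local minimizers are enough, and no symmetry or smallness is needed. We deduce that, after adding a generic function $V(x)$ to the cost, either the static game has a single equilibrium or there are periodic equilibria and convergence fails. We also deduce that the Lasry--Lions monotonicity condition is necessary, as well as sufficient, for all equilibria to converge for all $V$. If the minimizers of the potential break a symmetry, the mean actions of the equilibria starting from any given symmetric distribution fill an interval in the limit. For games with noise on the torus we prove the generic alternative between uniqueness and oscillation without assuming a potential.
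\end{abstract}

\maketitle

\section{Introduction}
This paper is about the behavior for large horizons $T$ of the deterministic Mean Field Game (MFG) system
\begin{equation}\label{ev}
\left\{
\begin{aligned}
&-\partial_t u^T+\tfrac12|Du^T|^2=F(x,m^T(t)) &&\text{in }\Omega\times(0,T),\\
&\partial_t m^T-\dive(m^TDu^T)=0 &&\text{in }\Omega\times(0,T),\\
&u^T(\cdot,T)=0,\qquad m^T(0)=m_o,
\end{aligned}\right.
\end{equation}
where $\Omega$ is $\R^n$ or the torus $\T^n=\R^n/\Z^n$. The expected limits are the solutions $(c,v,m)$ of the ergodic system
\begin{equation}\label{erg}
c+\tfrac12|Dv|^2=F(x,m),\qquad \dive(mDv)=0,\qquad m\in\cP_1(\Omega).
\end{equation}
Bardi and Kouhkouh \cite{BK} identified the measures in \eqref{erg} with the equilibria of the static game, that is, the solutions of
\begin{equation}\label{static}
\supp m\subseteq\argmin F(\cdot,m).
\end{equation}
We assume that $F$ is regular, that it keeps the agents in a compact set $K$, and that it is the derivative of a potential $\Phi(m)$, as happens for every symmetric pair interaction. We do not assume the Lasry--Lions monotonicity condition
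\begin{equation}\label{LL}
\int\big(F(x,m)-F(x,m')\big)\dd(m-m')\ge0\qquad\forall\,m,m'\in\cP_1(\Omega).
\end{equation}

Convergence to the ergodic regime is known under strong forms of \eqref{LL} in the deterministic case \cite{Ca,CCMW}, under \eqref{LL} or a small violation of it in the presence of noise \cite{CLLP,CiPo}, under displacement monotonicity \cite{CiMe}, and when $\argmin F(\cdot,m)$ does not depend on $m$ \cite{BK}. In the monotone case, and also in \cite{BK}, the static equilibria form a convex set. Games with several separated stationary states have been understood only in particular models, and the general case is described as wide open in \cite{CiMe}. One may hope that each equilibrium just selects a stationary state. For discounted potential games with noise, H\"ofer \cite{Ho} has indeed proved that all limit points of all equilibria are stationary. We show that the opposite holds without discount: generically, multiplicity of the stationary states is by itself enough to produce equilibria that oscillate forever.

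The question matters most for attractive interactions, where multiplicity is the rule. Think of a beach with two equally pleasant spots, or of a population searching for the minima of a function $f$ with two minimum points. Without interaction everybody settles down. Our results imply that an arbitrarily weak attraction among the agents creates a continuum of periodic equilibria.

The paper is organized as follows. Section \ref{sec:static} relates the static game to the topology of the sets $\{m\in\cP(K):\Phi(m)<E\}$. We call an interval of levels $E$ \emph{essential} if a nonzero reduced homology class of these sets survives throughout it. We prove that, unless the static equilibria form a convex set of global minimizers of $\Phi$, an essential interval appears after adding to $F$ a function $V(x)$ that is arbitrarily small in $C^2$.

Section \ref{sec:periodic} contains the basic existence result, Theorem \ref{thm:brake}. \emph{For almost every $E$ in an essential interval, and for every $E$ in it that is not the value of $\Phi$ at a static equilibrium, there is a non-stationary periodic equilibrium with energy $E$.} It solves \eqref{ev} whenever $T$ is a multiple of its half-period.

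In Section \ref{sec:long} we draw three consequences for the long-time problem.
\begin{itemize}
\item \emph{For generic $V$, either the game with cost $F+V$ has exactly one static equilibrium, or it has a continuum of periodic equilibria} (Theorem \ref{thm:alt}).
\item \emph{All equilibria converge for all admissible $V$ if and only if $F$ satisfies \eqref{LL}} (Theorem \ref{thm:LL}). For an even convolution kernel on the torus no $V$ is needed: all equilibria converge if and only if the kernel is monotone.
\item If the minimizers of $\Phi$ break a symmetry, then for every symmetric $m_o$ the number of solutions of \eqref{ev} grows at least linearly with $T$, and their mean actions fill an interval in the limit (Theorem \ref{thm:fixed}). This gives non-convergence along all large horizons from a prescribed bounded density.
\end{itemize}

Section \ref{sec:noise} treats games on the torus with noise of any positive intensity. There we prove, by a different method, that \emph{the generic alternative between uniqueness and oscillation holds for every regular cost, with or without a potential} (Theorem \ref{thm:noise}).

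We consider only the quadratic Hamiltonian. We do not know whether the alternative holds for deterministic games without a potential, and we do not claim that uniqueness of the static equilibrium implies convergence. The initial measure of the periodic equilibria in Theorem \ref{thm:brake} is produced by the proof. Like the solutions of \eqref{static}, it may be singular.

The closest earlier work is by Cesaroni and Cirant \cite{CeCi}. They constructed brake orbits for first order games with a density constraint, possibly with singular kernels, when the global minimizers of the potential form two sets exchanged by a reflection. The symmetry allows them to obtain the orbits by minimization. With noise, Cirant \cite{Ci} and Cirant and Nurbekyan \cite{CiNu} found oscillating and periodic solutions bifurcating from the uniform state, under explicit conditions on the linearization. Other non-stationary regimes are studied in \cite{Mas,CaMa,Ni}.

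Theorem \ref{thm:brake} is a counterpart for games of the theorems on brake orbits of Seifert, Bolotin, Gluck and Ziller, and Benci \cite{Se,Bo,GZ,Be}. The idea of linking the Jacobi functional through the homology of a sublevel set comes from mechanics, see \cite{BPV,SZ}. We also use Struwe's monotonicity argument \cite{St}, the epigraph device of \cite{DM}, and the description of equilibria by measures on curves \cite{BCS,CaCa}. The difference with mechanics is that a solution of Newton's equations is not enough, since each agent must follow a global minimizer of her own cost. We obtain this by running the minimax in the affine structure of the measures on curves, in which every critical point has that property.

\section{Static MFG}\label{sec:static}
Let $d_1$ be the Kantorovich--Rubinstein distance. For $V\in C^2_b(\Omega)$ let $\|V\|$ be the sum of the sup norms of $V$, $DV$ and $D^2V$. Three assumptions are in force in Sections \ref{sec:static}--\ref{sec:long}. The first is the regularity condition of \cite{Ca}: for all $m,m'\in\cP_1(\Omega)$,
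\begin{equation}\label{reg}
\|F(\cdot,m)\|\le M,\qquad \|F(\cdot,m)-F(\cdot,m')\|\le M d_1(m,m').
\end{equation}
The second is the existence of $\Phi:\cP_1(\Omega)\to\R$ such that
\begin{equation}\label{pot}
\Phi(m')-\Phi(m)=\int_0^1\!\!\int F\big(x,(1-s)m+sm'\big)\dd(m'-m)(x)\dd s .
\end{equation}
The third concerns only $\Omega=\R^n$ and strengthens the gap condition of \cite{BK}. There are $\delta_o>0$ and a closed ball $K$, with nearest point projection $\pi$, such that
\begin{equation}\label{conf}
F(x,m)-F(\pi x,m)\ge\delta_o\min\{1,|x-\pi x|\}\qquad\forall\,x,m .
\end{equation}
On the torus we put $K=\T^n$.

The set $X:=\cP(K)$ is compact and convex, and $\Phi$ is $M$-Lipschitz on it. Sublevel sets of $\Phi$ are always taken in $X$. The set $\cS$ of solutions of \eqref{static} is the zero set in $X$ of the continuous function
\[
\cR(m):=\int F(x,m)\dd m(x)-\min_K F(\cdot,m)\ge0 .
\]
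By \eqref{pot}, $\cS$ contains every measure attaining $\Phi_*:=\min_X\Phi$.

The cost $F+V$ has potential $\Phi_V(m):=\Phi(m)+\int V\dd m$. It satisfies \eqref{conf} with the same $K$ if $\|V\|<\delta_o/2$.

We use reduced singular homology with integer coefficients and write $|z|$ for the compact support of a chain $z$. A space is \emph{acyclic} if it is nonempty and its reduced homology vanishes.

\begin{definition}
A nonempty interval $(E_0,E_1)$ is \emph{essential} for $\Phi$ if some cycle of degree $\ge0$ in $\{\Phi\le E_0\}$ is not a boundary in $\{\Phi<E_1\}$.
\end{definition}

Since supports are compact, an essential interval exists as soon as some nonempty set $\{\Phi<E_1\}$ is not acyclic. The property is stable: if $(E_0,E_1)$ is essential for $\Phi$ and $\sup|V|\le\delta<(E_1-E_0)/2$, then $(E_0+\delta,E_1-\delta)$ is essential for $\Phi_V$.

\begin{remark}\label{rem:wells}
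Let $m_1\ne m_2$ be strict local minimizers of $\Phi$ with $\Phi(m_1)\le\Phi(m_2)=:E_0$. The minimum $E_1$ of $\Phi$ on a small $d_1$-sphere around $m_2$ exceeds $E_0$, and the $0$-cycle $[m_2]-[m_1]$ shows that $(E_0,E_1)$ is essential. An example is
\begin{equation}\label{model}
F(x,m)=f(x)+\eps\int W(x-y)\dd m(y),
\end{equation}
where $f\in C^2_b$ satisfies \eqref{conf} and has exactly two minimum points, $W\in C^3_b$ is even with $W(x)>W(0)$ for $x\neq0$, and $\eps>0$ is small enough for \eqref{conf} to persist. The minimizers of $\Phi$ are then two Dirac masses.
\end{remark}

To detect static equilibria that are not local minimizers we need a topological lemma. It is in the spirit of Aumann's characterization of convex sets \cite{Au} and of the minimax theorems based on connectedness \cite{Ri}.

\begin{lemma}\label{lem:inter}
Let $\mathcal B$ be a convex set of continuous functions on $X$ such that $\{\phi<0\}$ is acyclic for every $\phi\in\mathcal B$. Then every finite intersection of these sets is acyclic.
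\end{lemma}

\begin{proof}
We use augmented chain complexes. A set is then empty exactly when its homology in degree $-1$ is nonzero, and the Mayer--Vietoris sequence holds for any two open sets.

Assume the claim for intersections of $N$ sets. Let $O$ be an intersection of $N-1$ sets, with $O=X$ if $N=1$, and let $\phi_0,\phi_1\in\mathcal B$. For $0\le s\le t\le1$ put
\[
O_t:=O\cap\{(1-t)\phi_0+t\phi_1<0\},\qquad O_{[s,t]}:=O_s\cap O_t .
\]
Each $O_t$ is acyclic, and we must show that $O_{[0,1]}$ is. For $s\le r\le t$ we have $O_s\cap O_t\subseteq O_r\subseteq O_s\cup O_t$, hence
\[
O_{[s,r]}\cup O_{[r,t]}=O_r,\qquad O_{[s,r]}\cap O_{[r,t]}=O_{[s,t]} .
\]
By Mayer--Vietoris, a cycle of $O_{[s,t]}$ that bounds in both $O_{[s,r]}$ and $O_{[r,t]}$ bounds in $O_{[s,t]}$.

Suppose that a cycle $z$ of $O_{[0,1]}$ does not bound there. Repeated bisection gives nested intervals $I_j$, shrinking to a point $r$, such that $z$ bounds in no $O_{I_j}$. But $z=\partial c$ in $O_r$, and the compact set $|c|$ lies in $O_{I_j}$ for large $j$. This is a contradiction.
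\end{proof}

\begin{proposition}\label{prop:static}
Suppose that, for some $\delta_1>0$, no $\Phi_V$ with $\|V\|\le\delta_1$ has an essential interval. Then $\cS=\argmin_X\Phi$, and this set is convex.
\end{proposition}

\begin{proof}
Let $\|\mu\|_*:=\sup\{\int V\dd\mu:\|V\|\le1\}$. This is a norm, and $\|m-m'\|_*\le\min\{2,d_1(m,m')\}$ on $X$. Given $\bar m\in X$, $0<\delta\le\delta_1$ and $E\in\R$, put
\[
O_V:=\Big\{m\in X:\Phi(m)+\int V\dd(m-\bar m)<E\Big\},\qquad
H(m):=\Phi(m)+\delta\|m-\bar m\|_* .
\]
For every $\eps>0$, compactness of $X$ gives finitely many $V_i$ with $\|V_i\|\le\delta$ and
\[
\{H<E\}\subseteq\textstyle\bigcap_iO_{V_i}\subseteq\{H<E+\eps\}.
\]
The nonempty sets $O_V$ with $\|V\|\le\delta$ are acyclic by assumption. Lemma \ref{lem:inter} therefore yields:
\begin{itemize}
\item[$(*)$] if $O_V\neq\emptyset$ whenever $\|V\|\le\delta$, then for each $\eps>0$ some nonempty connected set contains $\{H<E\}$ and is contained in $\{H<E+\eps\}$.
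\end{itemize}

Suppose that $\bar m\in\cS$ and $\Phi(\bar m)>\Phi(m_*)$ for some $m_*\in X$. Take $\delta$ so small that $H(m_*)<\Phi(\bar m)$. Since $\int F(x,\bar m)\dd(m-\bar m)\ge0$, conditions \eqref{reg} and \eqref{pot} give
\[
H(m)\ge\Phi(\bar m)+\big(\delta-Md_1(m,\bar m)\big)\|m-\bar m\|_* .
\]
Let $\Sigma$ be a $d_1$-sphere around $\bar m$ of positive radius less than $\min\{\delta/M,d_1(m_*,\bar m)\}$. It is compact, so $H\ge\Phi(\bar m)+2\eps$ on $\Sigma$ for some $\eps>0$. For $E=\Phi(\bar m)+\eps$ every $O_V$ contains $\bar m$. Then $(*)$ gives a connected set that contains $\bar m$ and $m_*$ and misses $\Sigma$, which is impossible. Hence $\cS=\argmin_X\Phi$.

Now let $\bar m$ be a convex combination of two minimizers and take $E=\Phi_*+\eps$. Every $O_V$ contains one of the two minimizers. By $(*)$ there is $m_\eps$ with $H(m_\eps)<\Phi_*+2\eps$. As $\eps\to0$ we get $m_\eps\to\bar m$ and $\Phi(\bar m)=\Phi_*$.
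\end{proof}

Symmetry is another source of essential intervals. The next lemma is a known homological form of Dold's theorem \cite{Do}, and we recall its proof.

\begin{lemma}\label{lem:dold}
Let $g$ be a homeomorphism of prime order $\ell$, without fixed points, of a compact metric space. Then no $g$-invariant subset $Y$ is acyclic.
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/\ell}$. Given a point $y$, take a continuous $\phi$ equal to $1$ at $y$ and to $0$ on the rest of its orbit. Then $\psi=\sum_{j=0}^{\ell-1}\zeta^{-j}\phi\circ g^j$ satisfies $\psi\circ g=\zeta\psi$ and $\psi(y)=1$. Finitely many such functions have no common zero, and they define an equivariant map $Y\to S^{2N-1}\subset S^\infty$.

If $Y$ were acyclic, the singular complexes of $Y$ and $S^\infty$ would both be free resolutions of $\Z$ over $\Z[\Z_\ell]$. The map $Y/\Z_\ell\to S^\infty/\Z_\ell$ would then be an isomorphism in homology. In degree $2N+1$ its target is $\Z_\ell$, but it factors through $H_{2N+1}(S^{2N-1}/\Z_\ell)=0$.
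\end{proof}

We call \emph{broken symmetry} an isometry $g$ of $\Omega$ of prime order such that $g(K)=K$, $\Phi(g\sharp m)=\Phi(m)$ on $X$, and
\begin{equation}\label{broken}
\Phi_*<\Phi^g:=\min\{\Phi(m):m\in X,\ g\sharp m=m\}.
\end{equation}
For $\Phi_*<E<\Phi^g$, Lemma \ref{lem:dold} applies to $\{\Phi<E\}\subseteq\{\Phi\le E\}$. So a broken symmetry yields an essential interval.

\section{Periodic MFG}\label{sec:periodic}
Let $\Gamma_T:=C([0,T];K)$. For $\eta\in\cP(\Gamma_T)$ with time marginals $m(t)$, the cost of a curve is
\begin{equation}\label{cost}
\int_0^T\Big(\tfrac12|\dot\gamma(t)|^2+F(\gamma(t),m(t))\Big)\dd t ,
\end{equation}
and it is $+\infty$ if $\gamma\notin H^1$. We put $Q(\eta):=\int\!\int_0^T|\dot\gamma|^2\dd t\dd\eta$.

\begin{definition}
The measure $\eta$ is an \emph{equilibrium} with horizon $T$ if $\eta$-a.e.\ curve minimizes \eqref{cost} among the curves with the same initial point. It is a \emph{brake equilibrium} with half-period $T$ if $Q(\eta)>0$ and $\eta$-a.e.\ curve minimizes \eqref{cost} among all curves, both endpoints being free.
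\end{definition}

By \eqref{conf}, projecting a curve on $K$ does not increase its cost, so minimizers among curves in $K$ are minimizers among curves in $\Omega$. Every equilibrium gives a solution of \eqref{ev} with $\dot\gamma=-Du^T(\gamma,t)$, and every brake equilibrium gives a time-periodic solution of the MFG system. See the Appendix for both facts.

\begin{lemma}\label{lem:basic}
\textup{(i)} In an equilibrium, a.e.\ curve satisfies $\ddot\gamma=D_xF(\gamma,m(t))$ and $\dot\gamma(T)=0$, and the \emph{energy}
\[
E=\Phi(m(t))-\tfrac12\int|\dot\gamma(t)|^2\dd\eta
\]
does not depend on $t$.

\textup{(ii)} In a brake equilibrium with half-period $\tau$, the map $m(\cdot)$ is not constant and $m(0)\notin\cS$. The even $2\tau$-periodic extension of the curves is an equilibrium with horizon $j\tau$ for every integer $j\ge1$.
\end{lemma}

\begin{proof}
(i) The first two relations are the Euler--Lagrange equation and its natural boundary condition. They imply $|\dot\gamma|\le MT$. Then \eqref{pot} gives
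\[
\frac{\mathrm d}{\mathrm dt}\Phi(m(t))=\int D_xF(\gamma(t),m(t))\cdot\dot\gamma(t)\dd\eta=\int\ddot\gamma\cdot\dot\gamma\dd\eta .
\]

(ii) Now also $\dot\gamma(0)=0$, so $E=\Phi(m(0))$. Since $Q>0$, we have $\Phi(m(t))>E$ for some $t$, and $m(\cdot)$ is not constant.

Suppose that $m(0)\in\cS$. Then $D_xF(\gamma(0),m(0))=0$ for a.e.\ $\gamma$. Put $\rho(t):=\int|\gamma(t)-\gamma(0)|\dd\eta$, lifting the curves to $\R^n$ in the case of the torus. We have $d_1(m(t),m(0))\le\rho(t)$, so \eqref{reg} gives $\rho(t)\le2M\int_0^t(t-s)\rho(s)\dd s$. Hence $\rho\equiv0$, contradicting $Q>0$.

Finally, on each interval $[i\tau,(i+1)\tau]$ the extended curves minimize the cost with free endpoints, by translation or reflection of time. So they minimize the sum of these costs.
\end{proof}

The next lemma says that a slowly moving population is close to a static equilibrium. Below, $C$ denotes constants depending only on $M$ and $K$.

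\begin{lemma}\label{lem:slow}
\textup{(i)} Let $\eta$ be an equilibrium, let $I\subseteq[0,T]$ be an interval of length $L\ge2$, and let $Q_I:=\int\!\int_I|\dot\gamma|^2\dd t\dd\eta$. Then
\[
\cR(m(t))\le C\big(L^{-1}+\sqrt{LQ_I}\big)\qquad\forall\,t\in I .
\]
\textup{(ii)} If equilibria $\eta_j$ have horizons $T_j\to\infty$, energies $E_j\to E$, and $Q(\eta_j)/T_j\to0$, then $E\in\Phi(\cS)$.
\end{lemma}

\begin{proof}
(i) For $s\in I$ we have $d_1(m(s),m(t))\le\rho:=\sqrt{LQ_I}$. So the average cost paid by the agents on $I$ is at least $L\big(\int F(x,m(t))\dd m(t)-2M\rho\big)$. Each agent could instead reach a minimum point of $F(\cdot,m(t))$ in unit time, wait there, and rejoin her curve during the last unit of time in $I$. This costs at most $C+L\big(\min F(\cdot,m(t))+M\rho\big)$. Comparing the two bounds gives the claim.

(ii) Fix $L\ge2$. Among $\lfloor T_j/L\rfloor$ consecutive intervals of length $L$ we can choose $I_j$ with $Q_{I_j}\to0$, and then $t_j\in I_j$ with $\int|\dot\gamma(t_j)|^2\dd\eta_j\to0$. A limit point $m_L$ of the marginals of $\eta_j$ at $t_j$ satisfies $\Phi(m_L)=E$ and $\cR(m_L)\le C/L$. Now let $L\to\infty$.
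\end{proof}

\begin{theorem}\label{thm:brake}
Assume \eqref{reg}, \eqref{pot} and \eqref{conf}, and let $(E_0,E_1)$ be essential for $\Phi$. Then there is a brake equilibrium with energy $E$ for almost every $E\in(E_0,E_1)$, and for every $E\in(E_0,E_1)\setminus\Phi(\cS)$.
\end{theorem}

The proof requires a variational setting and three lemmas. We rescale time to $[0,1]$ and give $\cP(\Gamma_1)$ the narrow topology. Write $\eta_s$ for the marginal at time $s$, and set
\begin{gather*}
A(\gamma):=\tfrac12\int_0^1|\dot\gamma|^2\dd s,\qquad B_\eta(\gamma):=\int_0^1F(\gamma(s),\eta_s)\dd s,\\
\cK(\eta):=\int A\dd\eta,\qquad U(\eta):=\int_0^1\Phi(\eta_s)\dd s .
\end{gather*}
The function $U$ is continuous. Since $d_1(\eta_s,\eta_0)\le\sqrt{2\cK(\eta)}$,
\begin{equation}\label{close}
|U(\eta)-\Phi(\eta_0)|\le M\sqrt{2\cK(\eta)} .
\end{equation}
The function $\cK$ is affine but only lower semicontinuous, so we work on the convex metrizable spaces
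\[
Z:=\{p=(\eta,k)\in\cP(\Gamma_1)\times\R:\cK(\eta)\le k\},\qquad Z(m_o):=\{p\in Z:\eta_0=m_o\}.
\]
The sublevel sets of $A$ are compact. By Prokhorov's theorem, the subsets $\{k\le R\}$ of $Z$ and $Z(m_o)$ are compact too. We consider two functionals,
\[
G_E(p):=k\,(U(\eta)-E)\ \text{ on }Z,\qquad J_T(p):=T^{-2}k+U(\eta)\ \text{ on }Z(m_o).
\]
The second will be used in Section \ref{sec:fixed}. Let $G$ be either of them and $Z'$ its domain. For $p,p'\in Z'$ put
\[
DG(p;p'):=\lambda_1(k'-k)+\lambda_2\int B_\eta\dd(\eta'-\eta),
\]
where $(\lambda_1,\lambda_2)$ is $(U(\eta)-E,k)$ for $G_E$ and $(T^{-2},1)$ for $J_T$. This expression is continuous in $p$ and $E$, and affine in $p'$. By \eqref{reg} and \eqref{pot}, if $k,k'\le R$ and $0\le h\le1$,
\begin{equation}\label{taylor}
G(p+h(p'-p))\le G(p)+h\,DG(p;p')+C_Rh^2 .
\end{equation}
We call $p$ \emph{critical} if $DG(p;p')\ge0$ for all $p'\in Z'$.

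\begin{lemma}\label{lem:crit}
\textup{(i)} A critical point $p$ of $G_E$ with $G_E(p)>0$ gives, after rescaling time, a brake equilibrium with energy $E$. Its half-period $\tau$ satisfies
\[
Q=2k/\tau=2\sqrt{G_E(p)} .
\]
\textup{(ii)} A critical point of $J_T$ has $k=\cK(\eta)$ and gives, after rescaling time, an equilibrium with horizon $T$ starting from $m_o$.
\end{lemma}

\begin{proof}
In both cases $\lambda_1,\lambda_2>0$. Testing with $p'=(\eta,\cK(\eta))$ gives $k=\cK(\eta)$. Hence $\eta$ minimizes $\eta'\mapsto\int(\lambda_1A+\lambda_2B_\eta)\dd\eta'$, under the constraint $\eta'_0=m_o$ in case (ii).

In case (i), test with Dirac masses. We find that $\eta$-a.e.\ curve minimizes $\lambda_1A+\lambda_2B_\eta$ on $\Gamma_1$. In case (ii), the minimizers starting from $x$ form a nonempty compact set that depends on $x$ with compact graph. Testing with the image of $m_o$ under a Borel selection, we find that a.e.\ curve is a minimizer for its initial point.

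Let $\tau^2:=\lambda_2/\lambda_1$. The cost \eqref{cost} on $[0,\tau]$ of $t\mapsto\gamma(t/\tau)$ is $A/\tau+\tau B_\eta$, a positive multiple of $\lambda_1A+\lambda_2B_\eta$. This proves the optimality of the rescaled curves, and $Q=2k/\tau$. In case (ii), $\tau=T$. In case (i), $G_E(p)=k^2/\tau^2$, and the time average of the energy is $U(\eta)-k/\tau^2=E$.
\end{proof}

\begin{lemma}\label{lem:def}
Let $N\subset Z'$ be a compact set without critical points of $G$, and let $O\supseteq N$ be open. There are $\alpha>0$, an open set $N'\supseteq N$ and a continuous map $\Psi:Z'\to Z'$ such that $\Psi$ is the identity outside $O$, $G\circ\Psi\le G$ on $Z'$, and $G\circ\Psi\le G-\alpha$ on $N'$.
\end{lemma}

\begin{proof}
By compactness there are $\theta>0$, finitely many open sets $O_i\subseteq O$ covering $N$, on which $k$ is bounded, and points $p_i\in Z'$ such that $DG(\cdot\,;p_i)\le-2\theta$ on $O_i$. Choose continuous functions $\chi_i\ge0$ supported in $O_i$ such that $\chi:=\sum\chi_i\le1$, with equality on a neighborhood $N'$ of $N$. Set
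\[
\Psi(p):=p+h\sum_i\chi_i(p)(p_i-p).
\]
For small $h>0$, \eqref{taylor} gives $G\circ\Psi\le G-2\theta h\chi+C_Rh^2\chi^2\le G-\theta h\chi$.
\end{proof}

The last lemma describes how the population can leave its curves at a time $r$ and move to a minimizer of $\Phi$.

\begin{lemma}\label{lem:slide}
There is $C_o>0$ such that, for every $\eps\in(0,1]$, there is a continuous map $(r,\eta)\mapsto S_r\eta$ from $[-\eps,1]\times\cP(\Gamma_1)$ to $\cP(\Gamma_1)$ with these properties:
\begin{itemize}
\item[(a)] $U(S_r\eta)\le U(\eta)+C_o\eps$ and $\cK(S_r\eta)\le\cK(\eta)+C_o/\eps$;
\item[(b)] $S_1\eta=\eta$, and $S_{-\eps}\eta$ does not depend on $\eta$;
\item[(c)] $(S_r\eta)_0=\eta_0$ for $r\ge0$;
\item[(d)] $S_0\eta$ depends only on $\eta_0$, $U(S_0\eta)\le\Phi_*+C_o\eps$, and $\cK(S_0\eta)\le C_o/\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a minimizer $m_*$ of $\Phi$. Draw independently $\gamma$ with law $\eta$ and $y$ with law $m_*$, and let $x=\gamma(r^+)$. In $\R^n$ put $\xi=y-x$. On the torus pick $\xi\in y-x+\Z^n$ with probability $\chi(\xi)$, where $\chi\in C_c(\R^n)$ is a fixed nonnegative function whose integer translates sum to $1$. Let $S_r\eta$ be the law of the curve
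\[
s\mapsto\gamma(\min\{s,r^+\})+\min\{1,(s-r)^+/\eps\}\,\xi .
\]
Its conditional law given $\gamma$ is narrowly continuous in $(r,\gamma)$, so the map is continuous. The marginal of $S_r\eta$ is $\eta_s$ for $s\le r$ and $m_*$ for $s\ge r+\eps$. The transition lasts at most $\eps$ and adds at most $|\xi|^2/(2\eps)$ to $A$. All the properties follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brake}]
Let $z$ be a cycle in $\{\Phi\le E_0\}$ that does not bound in $\{\Phi<E_1\}$. Fix $E_0<a<b<b'<E_1$. It suffices to treat $E\in(a,b)$. Let $\iota:X\to Z$ send $m$ to the corresponding measure on constant curves, with $k=0$.

\emph{Step 1: the minimax value.} Since $X$ is convex, $z=\partial c_0$ for a chain $c_0$ in $X$. Take $\eps$ with $E_0+C_o\eps<a$. Starting from $\iota(|z|)$, first raise $k$ to $C_o/\eps$, and then apply $S_r$ with $r$ decreasing from $1$ to $-\eps$. This contracts $\iota(|z|)$ to a point within $\{U<a\}\subset Z$. Hence $\iota z=\partial c_1$ for a chain $c_1$ in $\{U<a\}$.

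The chain $w:=\iota c_0-c_1$ is a cycle, and $G_E\le0$ on $|w|$ for $E\ge a$. It bounds in the convex set $Z$, so we can define
\[
\beta(E):=\inf_{\partial c=w}\ \max_{|c|}G_E,\qquad E\in[a,b].
\]
This function is non-increasing because $k\ge0$.

\emph{Step 2: $\beta$ is positive.} Choose $\kappa>0$ with $b'+M\sqrt{2\kappa}\le E_1$, and consider the open subsets $O_1=\{k<\kappa\}$ and $O_2=\{U<b'\}$ of $Z$. By \eqref{close}, the map $(\eta,k)\mapsto\eta_0$ sends $O_1\cap O_2$ into $\{\Phi<E_1\}$. It also sends $\iota z$ to $z$. So $\iota z$ does not bound in $O_1\cap O_2$.

Since $\iota c_0$ lies in $O_1$ and $c_1$ lies in $O_2$, the connecting homomorphism of the Mayer--Vietoris sequence maps $[w]$ to $[\iota z]$. Hence $w$ does not bound in $O_1\cup O_2$. Every chain with boundary $w$ thus contains a point where $k\ge\kappa$ and $U\ge b'$. Therefore
\begin{equation}\label{pos}
\beta(E)\ge\kappa(b'-b)>0\qquad\forall\,E\in[a,b].
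\end{equation}

\emph{Step 3: almost every level.} Let $\beta$ be differentiable at $E\in(a,b)$ and put $R:=|\beta'(E)|+3$. We claim that the compact set $N:=\{k\le R,\ G_E=\beta(E)\}$ contains a critical point of $G_E$.

Otherwise, apply Lemma \ref{lem:def} with $O=\{G_E>0\}$. The map $\Psi$ fixes $|w|$. By compactness there is $\rho>0$ with $\{k\le R,\ |G_E-\beta(E)|\le\rho\}\subseteq N'$. For small $\eps>0$ we have $R\eps<\min\{\rho,\alpha\}$, and there is a chain $c$ with $\partial c=w$ and
\[
\max_{|c|}G_{E-\eps}\le\beta(E-\eps)+\eps\le\beta(E)+(R-1)\eps .
\]
If $p\in|c|$ and $G_E(p)\ge\beta(E)-\eps$, then
\[
\eps k=G_{E-\eps}(p)-G_E(p)\le R\eps,\qquad G_E(p)\le G_{E-\eps}(p)\le\beta(E)+R\eps .
\]
So $p\in N'$ and $G_E(\Psi(p))\le\beta(E)+R\eps-\alpha<\beta(E)$. At the other points of $|c|$ we have $G_E\circ\Psi<\beta(E)-\eps$. The image of $c$ under $\Psi$ has boundary $w$, which contradicts the definition of $\beta(E)$.

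This proves the claim. By \eqref{pos} and Lemma \ref{lem:crit}, there is a brake equilibrium with energy $E$.

\emph{Step 4: levels outside $\Phi(\cS)$.} Let $E\in(a,b)\setminus\Phi(\cS)$. Take points of differentiability $E_j\to E$, with critical points $p_j=(\eta_j,k_j)$ from Step 3 and half-periods $\tau_j$. The numbers $Q_j=2\sqrt{\beta(E_j)}$ are bounded. By Lemma \ref{lem:slow}(ii), no subsequence of $\tau_j$ tends to infinity. So $k_j=\tau_jQ_j/2$ is bounded, and a subsequence of $p_j$ converges. The limit is critical for $G_E$ and has positive value by \eqref{pos}. Lemma \ref{lem:crit} concludes the proof.
\end{proof}

\section{Long-time asymptotics}\label{sec:long}
In the ergodic regime the population is distributed according to a measure in $\cS$ and does not move. Accordingly, we say that the game \emph{stabilizes} if
\begin{equation}\label{stab}
\frac1T\int_0^Td_1(m^T(t),\cS)\dd t\to0\qquad\text{and}\qquad\frac1T\int_0^T\!\!\int|Du^T|^2\dd m^T(t)\dd t\to0
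\end{equation}
along every sequence of equilibria with horizons $T\to\infty$. In $\R^n$ this is required for each ball $K$ satisfying \eqref{conf}. The second quantity in \eqref{stab} is $Q/T$.

\begin{remark}\label{rem:fail}
By Lemma \ref{lem:basic}(ii), a brake equilibrium violates both limits in \eqref{stab}, with a fixed initial measure and $T=j\tau$. Moreover, for every $s\in(0,1]$ the measure $m(0)\notin\cS$ is a limit point of $m^T(sT)$, because $sj$ returns arbitrarily close to $2\Z$. Under the hypotheses of \cite{BK}, in contrast, all such limit points belong to $\cS$.
\end{remark}

\subsection{Uniqueness or oscillation}
Let $\cV$ be the set of $V\in C^2_b(\Omega)$ such that $F+V$ satisfies \eqref{conf} for some $K$ and $\delta_o$. It is open, and on the torus it is all of $C^2(\T^n)$.

\begin{theorem}\label{thm:alt}
There are disjoint open sets $\cO,\cC\subseteq\cV$, with union dense in $\cV$, such that:
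\begin{itemize}
\item[(i)] for $V\in\cO$, the game with cost $F+V$ has brake equilibria at almost every energy in some interval, and it does not stabilize;
\item[(ii)] for $V\in\cC$, its static equilibria are the global minimizers of $\Phi_V$ and form a convex set.
\end{itemize}
Every $V\in\cV\setminus\cC$ lies in the closure of $\cO$. For $V$ in a dense $G_\delta$ subset of $\cV$, either $V\in\cO$ or the static equilibrium is unique.
\end{theorem}

\begin{proof}
Let $\cO$ consist of the $V\in\cV$ such that $\Phi_V$ has an essential interval on $\cP(K)$ for some admissible $K$. It is open, by the stability of \eqref{conf} and of essential intervals. Let $\cC:=\cV\setminus\overline\cO$. Then (i) follows from Theorem \ref{thm:brake} and Remark \ref{rem:fail}, and (ii) follows from Proposition \ref{prop:static} applied to $F+V$.

For the last statement we use an argument of Ma\~n\'e \cite{Mane}. Let $\{\phi_i\}\subset C^2_b$ be a countable family separating probability measures. Let $\cC_{ij}$ be the set of $V\in\cC$ such that $m\mapsto\int\phi_i\dd m$ has oscillation less than $1/j$ on $\argmin\Phi_V$. It is open, because the set of minimizers is upper semicontinuous in $V$.

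The function $s\mapsto\min\Phi_{V+s\phi_i}$ is concave, and $\int\phi_i\dd m$ is a supergradient at $s$ for every minimizer $m$. So the oscillation vanishes for almost every small $s$, and $\cC_{ij}$ is dense in $\cC$. By Baire's theorem, $\bigcap_{i,j}(\cO\cup\cC_{ij})$ is the required set.
\end{proof}

\subsection{Necessity of monotonicity}

\begin{theorem}\label{thm:LL}
The following are equivalent:
\begin{itemize}
\item[(i)] $F$ satisfies the Lasry--Lions condition \eqref{LL};
\item[(ii)] for every $V\in\cV$, the game with cost $F+V$ stabilizes;
\item[(iii)] for every $V\in\cV$, the game with cost $F+V$ has no brake equilibrium.
\end{itemize}
If \eqref{LL} fails, brake equilibria exist for all $V$ in a nonempty open set.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). This direction rests on the classical energy estimate, cf.\ \cite{Ca}. Since $F+V$ is monotone, we may take $V=0$. Let $\bar m\in\cS$ and $T\ge1$. Compare each curve of an equilibrium with the one that goes to a point $y$ in unit time and stays there. Integrating with respect to $\eta\otimes\bar m$ gives
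\[
\tfrac12Q+\int_0^T\!\!\int F(x,m(t))\dd(m(t)-\bar m)\dd t\le C .
\]
By \eqref{LL} the inner integral is at least $\int F(x,\bar m)\dd(m(t)-\bar m)\ge0$. So $Q$ is bounded.

Apply Lemma \ref{lem:slow}(i) on consecutive intervals $I$ of length $L$. Since $\sum_I\sqrt{Q_I}\le\sqrt{QT/L}$, the upper limit of $T^{-1}\int_0^T\cR(m(t))\dd t$ is at most $C/L$. As $L$ is arbitrary, it is zero. By compactness, for each $\eps>0$ there is $C_\eps$ with $d_1(\cdot,\cS)\le\eps+C_\eps\cR$ on $X$. This gives \eqref{stab}.

(ii)$\Rightarrow$(iii) is Remark \ref{rem:fail}.

(iii)$\Rightarrow$(i). Suppose that \eqref{LL} fails for two measures $m,\bar m$. By \eqref{reg} we may take them compactly supported. After exchanging them if necessary,
\begin{equation}\label{below}
\Phi(m)<\Phi(\bar m)+\int F(x,\bar m)\dd(m-\bar m),
\end{equation}
since the two opposite inequalities would add up to \eqref{LL}.

On the torus let $V_0:=-F(\cdot,\bar m)$. In $\R^n$ let $V_0:=-F(\cdot,\bar m)+(4M+1)\theta(|x|)$. Here $R>1$ is such that both supports lie in $B_{R-1}$, and $\theta$ is smooth, nondecreasing, zero on $[0,R-1]$, of slope $1$ on $[R,R+1]$, and constant beyond $R+2$. Then $V_0\in\cV$, with $K=\overline B_R$.

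In both cases $\bar m$ is a static equilibrium for $F+V_0$, and $\Phi_{V_0}(m)<\Phi_{V_0}(\bar m)$ by \eqref{below}. So $V_0\notin\cC$. By Theorem \ref{thm:alt} the open set $\cO$ is nonempty, and (iii) fails.
\end{proof}

For translation invariant pair interactions, no perturbation of the cost is needed.

\begin{corollary}
Let $F(\cdot,m)=W*m$ with $W\in C^3(\T^n)$ even. The game stabilizes if and only if $\widehat W(h)\ge0$ for all $h\in\Z^n\setminus\{0\}$. Otherwise it has a continuum of brake equilibria.
\end{corollary}

\begin{proof}
The sign condition is equivalent to \eqref{LL}, so it implies stabilization. Suppose that $\widehat W(h_0)<0$ for some $h_0\neq0$. The potential $\Phi(m)=\frac12\int W*m\dd m$ is then smaller at the density $1+\cos(2\pi h_0\cdot x)$ than at the Lebesgue measure.

Given $N\ge1$, choose $a\in\Z^n$ and a prime $\ell$ such that $0<|a\cdot h|<\ell$ whenever $h\in\Z^n$ and $0<|h|\le N$. Let $g$ be the translation by $a/\ell$. The Fourier coefficients of a $g$-invariant measure vanish at all these $h$. So, for large $N$, all $g$-invariant measures are close to the Lebesgue measure, and \eqref{broken} holds. Hence there is an essential interval, and Theorem \ref{thm:brake} applies.
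\end{proof}

\subsection{Non-convergence from a given initial distribution}\label{sec:fixed}
The \emph{mean action} of an equilibrium with horizon $T$ is
\[
\frac{Q}{2T}+\frac1T\int_0^T\Phi(m^T(t))\dd t .
\]

\begin{theorem}\label{thm:fixed}
Let $g$ be a broken symmetry, and let $m_o\in X$ be any $g$-invariant measure. For every $T\ge1$ and every $e\in(\Phi_*+2C_o/T,\Phi^g)$ there is an equilibrium with horizon $T$, starting from $m_o$, whose mean action lies in $[e,e+2C_o/T]$.

If $e\in(\Phi_*,\Phi^g)\setminus\Phi(\cS)$ is fixed, these equilibria satisfy
\[
\liminf_{T\to\infty}\frac1T\int_0^T\!\!\int|Du^T|^2\dd m^T(t)\dd t>0 .
\]
If moreover $\Omega=\R^n$, then also $\liminf_{T\to\infty}\frac1T\int_0^Td_1(m^T(t),\cS)\dd t>0$.
\end{theorem}

\begin{proof}
The isometry $g$ acts on $Z(m_o)$ and preserves $J_T$, whose closed sublevel sets are compact. A fixed point has $g$-invariant marginals, so $J_T\ge\Phi^g>e$ there. We use Lemma \ref{lem:slide} with $\eps=1/T$. By (d), the point $p_*:=(S_0\eta,C_oT)$ is the same for all $\eta$ with $\eta_0=m_o$, and it belongs to $\{J_T<e\}$. By Lemma \ref{lem:dold}, this nonempty set contains a cycle $w$ that does not bound in it.

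Now raise $k$ by $C_oT$, apply $S_r$ with $r$ decreasing from $1$ to $0$, and lower $k$ to $C_oT$. This contracts $|w|$ to $p_*$ within $Z(m_o)\cap\{J_T<e+2C_o/T\}$. Therefore
\[
\max_{|w|}J_T<e\le\beta:=\inf_{\partial c=w}\max_{|c|}J_T\le e+2C_o/T .
\]
Suppose that $N=\{J_T=\beta\}$ has no critical point, and apply Lemma \ref{lem:def} with $O=\{J_T>\max_{|w|}J_T\}$. For some $\rho\in(0,\alpha)$, the set $N'$ contains $\{|J_T-\beta|\le\rho\}$. Then $\Psi$ takes a chain with boundary $w$ in $\{J_T\le\beta+\rho\}$ to one in $\{J_T<\beta\}$, a contradiction. Lemma \ref{lem:crit}(ii) now gives an equilibrium with mean action $\beta$.

The mean action equals the energy plus $Q/T$. If $Q/T\to0$ along a sequence of horizons tending to infinity, the energies tend to $e$, and $e\in\Phi(\cS)$ by Lemma \ref{lem:slow}(ii). This proves the second statement.

In $\R^n$, since $\dot\gamma(T)=0$, an integration by parts gives
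\[
Q=-\int\!\!\int_0^T(\gamma(t)-\gamma(0))\cdot D_xF(\gamma(t),m^T(t))\dd t\dd\eta\le C\int_0^Td_1(m^T(t),\cS)\dd t .
\]
Here we used that $m\mapsto\int|D_xF(x,m)|\dd m$ is Lipschitz and vanishes on $\cS$. The last statement follows.
\end{proof}

\begin{remark}
Adding a function of $m$ to $F$ does not change the equilibria, so one can normalize $F$ by $\int F(x,m)\dd m=\Phi(m)$. The ergodic constants $\min F(\cdot,m)$, $m\in\cS$, are then the elements of $\Phi(\cS)$, and the mean action is $T^{-1}\int u^T(x,0)\dd m_o$. By Theorem \ref{thm:fixed}, this average value can tend to any number in $(\Phi_*,\Phi^g)$, whether or not that number is an ergodic constant.
\end{remark}

\begin{remark}
In the deterministic Kuramoto game, $F(x,m)=-\int\cos2\pi(x-y)\dd m(y)$ on $\T$ and $\Phi(m)=-\frac12|\widehat m(1)|^2$. The static equilibria are the Dirac masses and the measures with $\widehat m(1)=0$, so $\Phi(\cS)=\{-\frac12,0\}$. Theorem \ref{thm:fixed} applies to every $\frac12$-periodic $m_o$ and every $e\in(-\frac12,0)$.

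In $\R^n$, take \eqref{model} with $f$ and $W$ smooth and even, with two nondegenerate minimum points $\pm x_o$ of $f$, and with $\eps$ small. Then $g(x)=-x$ is a broken symmetry. Each $F(\cdot,m)$ has at most two minimum points, so the static equilibria have at most two atoms, and $\Phi(\cS)$ is a null set by Sard's theorem. Hence both limits in \eqref{stab} fail from every even initial density supported in $K$.
\end{remark}

\section{MFG with noise}\label{sec:noise}
In this section $\Omega=\T^n$ and $\sigma>0$, and we drop assumption \eqref{pot}. We keep \eqref{reg} and assume that
\begin{equation}\label{C1}
m\mapsto F(\cdot,m)\in C^2(\T^n)\ \text{ is of class }C^1
\end{equation}
on the positive continuous probability densities with the sup norm. This covers the costs $f(x)g(\int k(x,y)\dd m(y))$ considered in \cite{BK}, with smooth periodic data. We study
\begin{equation}\label{visc}
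\left\{
\begin{aligned}
&-\partial_tv-\sigma\Delta v+c+\tfrac12|Dv|^2=V(x)+F(x,m(t)),\\
&\partial_tm-\sigma\Delta m-\dive(mDv)=0,\qquad m>0,\quad\textstyle\int m\dd x=1 .
\end{aligned}\right.
\end{equation}
The time-independent solutions, with $v$ taken modulo constants, are the ergodic solutions.

\begin{theorem}\label{thm:noise}
Assume \eqref{reg} and \eqref{C1}. For every $V$ in an open dense subset of $C^2(\T^n)$, either \eqref{visc} has exactly one ergodic solution, or it has uncountably many time-periodic classical solutions, distinct up to time shifts, in which $m$ is not constant in time.
\end{theorem}

The proof combines a degree count with Krasnoselskii's principle that a change of index forces bifurcation. Time reversibility, which we use through the Hopf--Cole variables as in \cite{Gu}, makes the linearized problem real at each frequency. We recall the Leray--Schauder formula \cite{De}: at a nondegenerate zero of a $C^1$ compact perturbation of the identity, the index is $(-1)^N$, where $N$ is the total algebraic multiplicity of the negative eigenvalues of the derivative.

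\begin{proof}
\emph{Step 1: an ergodic solution of index $-1$.} For $f\in C(\T^n)$ let $\psi_f>0$ be the ground state of $-\sigma\Delta+f/(2\sigma)$, with $\int\psi_f^2=1$. It depends smoothly on $f$. In an ergodic solution $m$ is proportional to $e^{-v/\sigma}$, and the first equation says that $\sqrt m=\psi_f$ with $f=V+F(\cdot,m)$. So the ergodic solutions correspond to the solutions $f\in C^2(\T^n)$ of
\[
\Theta(f):=f-F(\cdot,\psi_f^2)=V .
\]
By \eqref{reg}, the set $\{F(\cdot,m):m\in\cP(\T^n)\}$ is compact in $C^2$. Hence $\Theta$ is a proper $C^1$ Fredholm map of index $0$, and its Leray--Schauder degree is $1$. By the Sard--Smale theorem \cite{Sm} and properness, its regular values form an open dense set.

Let $V$ be a regular value. There are finitely many solutions, and their indices $\pm1$ add up to $1$. If there is more than one, some solution $\bar f$ has index $-1$.

\emph{Step 2: a critical frequency.} Let $\bar\psi=\psi_{\bar f}$, with eigenvalue $\bar\lambda$, and let $\cL:=-\sigma\Delta+\bar f/(2\sigma)-\bar\lambda$. Let $\Pi$ be the $L^2$-orthogonal projection on $\bar\psi^\perp$, where $\cL$ is positive definite. For $\nu\in\R$ define operators on $C(\T^n)$ by
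\[
P_\nu\phi:=\sigma^{-1}\bar\psi\,\operatorname{Re}\big[(\cL+i\nu)^{-1}\Pi(\bar\psi\phi)\big],\qquad
A_\nu:=I+F'(\bar\psi^2)P_\nu ,
\]
where $F'$ is the derivative in \eqref{C1}. The derivative of $f\mapsto\psi_f^2$ at $\bar f$ is $-P_0$. So $A_0$ extends $\Theta'(\bar f)$. As $A_0-I$ takes values in $C^2$, the two operators have the same generalized eigenspaces for eigenvalues $\le0$. Thus $A_0$ is invertible with index $-1$.

The operators $P_\nu$ are compact and extend holomorphically to a strip around the real axis. They tend to $0$ in norm as $\nu\to\infty$, since $\cL$ is sectorial on $C(\T^n)$. By the analytic Fredholm theorem \cite[Ch.~VII]{Ka}, $A_\nu$ is invertible for all $\nu\ge0$ outside a finite set. Outside this set its index $s(\nu)$ is locally constant, with $s(0)=-1$ and $s(\nu)=1$ for large $\nu$. Let $\omega_*>0$ be the largest point across which $s$ changes sign.

\emph{Step 3: periodic solutions as fixed points.} Let $\mathcal Y$ be the space of continuous functions on $\T^n\times(\R/2\pi\Z)$ that are even in $t$. Write $\check\psi(x,t)=\psi(x,-t)$. For $f\in\mathcal Y$ and $\omega>0$ consider the problem
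\begin{equation}\label{floq}
\omega\partial_t\psi-\sigma\Delta\psi+\frac f{2\sigma}\psi=\lambda\psi,\qquad\frac1{2\pi}\int_0^{2\pi}\!\!\int\psi\check\psi\dd x\dd t=1,
\end{equation}
with unknowns $\lambda\in\R$ and $\psi$ in the periodic Sobolev space $W^{2,1}_q$, $q>n+2$. The operator $\omega\partial_t+\cL:W^{2,1}_q\to L^q$ is Fredholm, with kernel and cokernel spanned by $\bar\psi$. By the implicit function theorem, for $(\omega,f)$ near $(\omega_*,\bar f)$ there is a unique solution near $(\bar\psi,\bar\lambda)$. It is positive, depends smoothly on $(\omega,f)$, and equals $\psi_f$ if $f$ does not depend on $t$.

Since $f$ is even, $\check\psi$ solves the equation in \eqref{floq} with $\omega$ replaced by $-\omega$. A direct computation then shows that $v:=-2\sigma\log\check\psi$, $m:=\psi\check\psi$ and $c:=2\sigma\lambda$ satisfy
\[
-\omega\partial_tv-\sigma\Delta v+c+\tfrac12|Dv|^2=f,\qquad\omega\partial_tm-\sigma\Delta m-\dive(mDv)=0 .
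\]
In particular $m(t)$ has mass $1$ for every $t$, and $m$ is even in $t$. Define
\[
\cT_\omega(f)(x,t):=V(x)+F(x,m(t)).
\]
Near $(\omega_*,\bar f)$ this is a $C^1$ map into $\mathcal Y$, with $\cT_\omega(\bar f)=\bar f$. It is compact, because $W^{2,1}_q$ embeds in a H\"older space. A fixed point is H\"older continuous. By Schauder theory and a rescaling of time, it gives a classical solution of \eqref{visc} with period $2\pi/\omega$.

\emph{Step 4: the index changes.} Perturb $\bar f$ in the direction $\phi(x)\cos jt$, with $j\ge1$. By \eqref{floq} the variation of $\lambda$ is zero, and that of $\psi$ is
\[
-\frac1{2\sigma}\operatorname{Re}\big[e^{ijt}(\cL+ij\omega)^{-1}(\bar\psi\phi)\big].
\]
The terms in $\sin jt$, which include the component along $\bar\psi$, cancel in the variation of $m=\psi\check\psi$. This variation is therefore $-(P_{j\omega}\phi)\cos jt$. Hence, for all $j\ge0$,
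\[
\big(I-\cT_\omega'(\bar f)\big)(\phi\cos jt)=(A_{j\omega}\phi)\cos jt .
\]
Cosine polynomials are dense in $\mathcal Y$, so $\cT'_\omega(\bar f)$ commutes with the projections on the modes $\cos jt$. Its finite-dimensional generalized eigenspaces split accordingly. If all the $A_{j\omega}$ are invertible, $\bar f$ is thus a nondegenerate fixed point with index $\prod_{j\ge0}s(j\omega)$.

Choose two such frequencies $\omega_-<\omega_*<\omega_+$ close to $\omega_*$, with $2\omega_->\omega_*$. By the choice of $\omega_*$, the factors with $j\ge2$ equal $1$, while $s(\omega_-)=-1$ and $s(\omega_+)=1$. So the indices at $\omega_-$ and $\omega_+$ are opposite. By homotopy invariance of the degree, for every small $\rho>0$ there are $\omega\in[\omega_-,\omega_+]$ and a fixed point $f$ of $\cT_\omega$ with $\sup|f-\bar f|=\rho$.

For small $\rho$ this $f$ depends on $t$, because $\Theta^{-1}(V)$ is finite. Since $f=V+F(\cdot,m(t))$, so does $m$. Different values of $\rho$ give solutions that are distinct up to time shifts.
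\end{proof}

\begin{remark}
If $T$ is a multiple of the period, then $u^T=v+c(T-t)$ and $m$ solve the finite horizon game with noise, with initial density $m(0)$ and terminal cost $v(\cdot,0)$. So in the second case of Theorem \ref{thm:noise} convergence to the ergodic solutions fails, even in time average, for fixed $C^2$ data.
\end{remark}

\section{Appendix: On the PDE formulation}
Let $\eta$ be an equilibrium, and let $u^T(x,t)$ be the minimal cost on $[t,T]$ of a curve starting from $x$, given $m(\cdot)$. It is classical that $u^T$ is a viscosity solution of the first equation in \eqref{ev}.

Let $\gamma$ be a minimizer, $0<t<T$ and $0<\theta\le\min\{t,T-t\}$. Replace $\gamma(s)$ by $\gamma(s)+(1-|s-t|/\theta)^+h$. By the Euler--Lagrange equation, the cost on $[t,t+\theta]$ changes by $-\dot\gamma(t)\cdot h+O(|h|^2)$, and the cost on $[t-\theta,t]$ changes by $\dot\gamma(t)\cdot h+O(|h|^2)$. Dynamic programming on the two intervals gives
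\begin{equation}\label{diff}
\big|u^T(\gamma(t)+h,t)-u^T(\gamma(t),t)+\dot\gamma(t)\cdot h\big|\le C_\theta|h|^2 .
\end{equation}
So $Du^T(\cdot,t)$ exists $m(t)$-a.e., and $\dot\gamma=-Du^T(\gamma,t)$. Differentiating $\int\phi(\gamma(t),t)\dd\eta$ for a test function $\phi$ yields the second equation in \eqref{ev} in the sense of distributions.

Now let $\eta$ be a brake equilibrium, extended periodically, and let $c\tau$ be the minimal cost on $[0,\tau]$. Put $v_j(x,t):=u^{j\tau}(x,t)-c(j\tau-t)$. This sequence is nondecreasing, because each additional half-period costs at least $c\tau$. It is locally bounded above, because an agent can join a periodic curve in unit time.

The perturbation used above makes $v_j$ semiconcave in $x$, uniformly in $j$ and $t\le j\tau-1$. So the $v_j$ are locally equi-Lipschitz in $x$, and by the equation also in $t$. They converge locally uniformly to a function $v$, which is $2\tau$-periodic since $v_{j+2}(x,t+2\tau)=v_j(x,t)$. The viscosity inequalities and \eqref{diff} pass to the limit, and we obtain
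\[
-\partial_tv+c+\tfrac12|Dv|^2=F(x,m(t)),\qquad\partial_tm-\dive(mDv)=0\qquad\text{in }\Omega\times\R .
\]
This periodic system takes the place of \eqref{erg} along the equilibria of Theorem \ref{thm:brake}.

\end{document}
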